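\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Restricted projections via the energy method]{Restricted Projections to Lines via Kaufman's Energy Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of J.~Liu. If $n\ge3$ and $\Sigma\subset S^n$ is a $C^2$ hypersurface of sectional curvature $>1$, then for every analytic $Z\subset\R^{n+1}$ and every $0<s<\min\{\dim Z,1\}$, the directions $z\in\Sigma$ with $\dim(Z\cdot z)<s$ form a set of dimension at most $n-2+s$.

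A single integration in polar coordinates shows that a slab of width $\delta$ cuts measure $O(\delta)$ from a small piece of $\Sigma$, whether or not the slab is tangent to $\Sigma$. Kaufman's energy argument then gives the theorem. Cinematic families, Furstenberg sets and discretization are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $Z\subset\R^m$ and $z\in\R^m\setminus\{0\}$, the set $Z\cdot z=\{y\cdot z:y\in Z\}$ is a rescaled copy of the orthogonal projection of $Z$ onto the line spanned by $z$. Given a set of directions $\Sigma$, put
\[
 \calE_s(Z,\Sigma):=\{z\in\Sigma:\dim(Z\cdot z)<s\},
\]
where $\dim$ is Hausdorff dimension. The basic result about these exceptional sets goes back to Marstrand \cite{Mar} and Kaufman \cite{Ka} in the plane, and to Mattila \cite{Mat75} in higher dimensions.

\begin{thm}
If $m\ge2$, $Z\subset\R^m$ is analytic and $0<s<\min\{\dim Z,1\}$, then $\dim\calE_s(Z,S^{m-1})\le m-2+s$.
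\end{thm}

The restricted projection problem asks for such bounds when the directions are confined to a curved submanifold of the sphere; see \cite[Section 4]{Fal} for a survey. For curves in $S^2$, the problem was posed by F\"assler and Orponen \cite{FO}. K\"aenm\"aki, Orponen and Venieri \cite{KOV} treated circles, and Pramanik, Yang and Zahl \cite{PYZ} obtained the general statement.

\begin{thm}\label{pyz}
Suppose that $\gamma:[0,1]\to S^2$ is $C^2$ and that $\det(\gamma,\dot\gamma,\ddot\gamma)$ never vanishes. If $Z\subset\R^3$ is analytic and $0<s<\min\{\dim Z,1\}$, then $\dim\calE_s(Z,\gamma([0,1]))\le s$.
\end{thm}

Smooth curves in higher dimensions were handled by Gan, Guo and Wang \cite{GGW} and by Zahl \cite{Za}. The subject of this note is the analogue for hypersurfaces of the sphere, proved by Liu \cite[Theorem 1.8]{Liu}.

\begin{thm}\label{main}
Suppose that $n\ge3$ and that $\Sigma\subset S^n$ is a $C^2$ manifold of dimension $n-1$ whose sectional curvatures all exceed $1$. Then every analytic set $Z\subset\R^{n+1}$ satisfies
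\begin{equation}\label{bound}
 \dim\calE_s(Z,\Sigma)\le n-2+s,\qquad 0<s<\min\{\dim Z,1\}.
\end{equation}
Consequently, $\dim(Z\cdot z)=\min\{\dim Z,1\}$ for $\calH^{n-1}$-almost all $z\in\Sigma$.
\end{thm}

We show that Theorem \ref{main} is within reach of Kaufman's original argument. The only result we quote from fractal geometry is the classical description of dimension by measures (Lemma \ref{frostman}).

\begin{ex}\label{arch}
The section $\Sigma=S^3\cap\{z_4=1/2\}$ is a round $2$-sphere satisfying the hypothesis. By Archimedes' theorem, the area of this sphere between two parallel planes that meet it is proportional to their distance. Tangent slabs are therefore no worse than transversal ones. On a circle, by contrast, a tangent slab of width $\delta$ contains an arc of length about $\sqrt\delta$. This is why Theorem \ref{main} admits an easier proof than Theorem \ref{pyz}.
\end{ex}

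Liu also proves a version for manifolds that need not lie in a sphere \cite[Theorem 1.13]{Liu}, and our argument covers it at no extra cost. The following is the pointwise form of his hypothesis, with no regularity required of the normal vector.

\begin{definition}\label{nondeg}
A $C^2$ manifold $\Sigma\subset\R^{n+1}$ of dimension $n-1$ is \emph{non-degenerate} if at each $p\in\Sigma$:
\begin{enumerate}
\item[(i)] $p$ and $T_p\Sigma$ together span a hyperplane;
\item[(ii)] this hyperplane has a unit normal $N$ such that $\ddot\gamma(0)\cdot N>0$ for every $C^2$ curve $\gamma$ in $\Sigma$ with $\gamma(0)=p$ and $\dot\gamma(0)\ne0$.
\end{enumerate}
\end{definition}

\begin{thm}\label{main2}
For $n\ge3$, both conclusions of Theorem \ref{main} hold for every non-degenerate $\Sigma\subset\R^{n+1}$.
\end{thm}

\subsection{Restricted projections and sublevel sets}
Throughout, $d:=n-1\ge2$. Multiplying a direction by a positive number does not change the dimension of the projection. This lets us replace $\Sigma$, locally, by a convex graph.

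\begin{definition}
A \emph{convex patch} is a map
\[
 \Gamma:D\to\R^{d+2},\qquad \Gamma(x)=(1,x,\phi(x)),
\]
where $D\subset\R^d$ is a closed ball of radius $\rho>0$ centred at $0$, the function $\phi$ is $C^2$ near $D$, and $\nabla^2\phi\ge\kappa\,\mathrm{Id}$ on $D$ for some $\kappa>0$. Its \emph{sublevel sets} are
\[
 S_v(\delta):=\{x\in D:|v\cdot\Gamma(x)|\le\delta\},\qquad v\in S^{d+1},\ \delta>0.
\]
\end{definition}

All the geometry is contained in the following version of Example \ref{arch}.

\begin{lemma}\label{slab}
For a convex patch with $d\ge2$, we have $\calL^d(S_v(\delta))\lesssim\delta$, uniformly in $v\in S^{d+1}$ and $\delta>0$.
\end{lemma}

We prove it in polar coordinates centred at a point where the convex function $\pm v\cdot\Gamma$ is smallest on $D$. The radial derivative at distance $r$ turns out to be $\gtrsim r$, which absorbs the Jacobian $r^{d-1}$. Since $v\cdot\Gamma$ is Lipschitz, the lemma automatically gives $\nu(S_v(\delta))\lesssim\delta^t$ for each Frostman measure $\nu$ of exponent $d-1+t$. This is the estimate that Kaufman's argument requires.

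\subsection{Relation to earlier proofs}
The only previous proof of Theorem \ref{main} that we know of is Liu's. Following \cite{KOV,PYZ}, it passes through a discretized estimate for Furstenberg sets of cinematic families. That estimate is a result of independent interest, which we neither use nor reprove.

Lemma \ref{slab} is essentially a special case of Liu's volume bound \cite[Section 3]{Liu}, which extends one of Kolasa and Wolff \cite{KW} for spheres. Liu separates transversal from tangent intersections. He uses a gradient flow for the former and polar coordinates about a critical point for the latter. We borrow the polar coordinates from him, but centre them at a minimum over a ball, possibly on its boundary. A standard inequality for linear functions on a ball, familiar from convex optimization, then makes one computation cover both cases. The second saving is that the bound for fractal measures is deduced from the bound for Lebesgue measure. In \cite{Liu} it takes a further covering argument in each case.

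The energy argument is Kaufman's \cite{Ka}, and its use with sublevel set estimates for restricted families is well known; see \cite{FO,Ch}. For positive definite quadratic $\phi$, Ohm \cite{Ohm} proved the almost everywhere statement by reducing it to Theorem \ref{pyz}. He also remarked that, outside $\R^3$, the techniques of Peres and Schlag \cite{PS} can be applied more directly.

\bigskip
\noindent{\bf Organization.}
Section \ref{s:prelim} states Frostman's lemma and puts $\Sigma$ into the form of a convex patch. Section \ref{s:sub} proves Lemma \ref{slab} and its consequence for Frostman measures. Theorems \ref{main} and \ref{main2} are proved in Section \ref{s:proof}.

\bigskip
\noindent{\bf Notation.}
Lebesgue measure on $\R^d$ is $\calL^d$, and $B(x,r)$ is a closed ball. Constants implicit in $\lesssim$ and $\gtrsim$ may depend on the patch $\Gamma$, the exponents $s,t$ and the Frostman constant $A$, but never on $v$, $\delta$ or a variable point. We set $0^{-s}=\infty$. Manifolds are embedded. A boundary of $\Sigma$, if present, has dimension $n-2$ and is discarded.

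\section{Preliminaries}\label{s:prelim}

The $s$-energy of a measure $\mu$ is $I_s(\mu):=\iint|y-y'|^{-s}\,d\mu(y)\,d\mu(y')$. By a \emph{measure on} a set $E$ we mean a Borel probability measure with compact support contained in $E$. The next lemma is classical; see \cite[Chapter 8]{Mat95}, and \cite[Appendix B]{BP} for analytic sets.

\begin{lemma}\label{frostman}
Let $E\subset\R^m$ and $\alpha>0$.
\begin{enumerate}
\item[(a)] If $E$ is analytic and $\alpha<\dim E$, there are a measure $\mu$ on $E$ and a constant $A$ such that $I_\alpha(\mu)<\infty$ and $\mu(B(x,r))\le Ar^\alpha$ for all $x\in\R^m$ and $r>0$.
\item[(b)] If some measure on $E$ has finite $\alpha$-energy, then $\dim E\ge\alpha$.
\end{enumerate}
\end{lemma}

We also need a local description of $\Sigma$.

\begin{lemma}\label{chart}
Let $\Sigma$ be non-degenerate and $p\in\Sigma$. In suitable orthonormal coordinates, some neighbourhood of $p$ in $\Sigma$ is the image of a Lipschitz map $x\mapsto\lambda(x)\Gamma(x)$, $x\in D$, where $\Gamma$ is a convex patch and $\lambda>0$.
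\end{lemma}

\begin{proof}
Choose orthonormal coordinates $z=(z_0,z',z_n)\in\R\times\R^d\times\R$ in which $p=(|p|,0,0)$ and $N=(0,0,1)$. The map $z\mapsto z'/z_0$ has differential $\zeta\mapsto\zeta'/|p|$ at $p$. This differential is injective on $T_p\Sigma$. Indeed, a tangent vector has $\zeta_n=0$, so if also $\zeta'=0$, then it is a multiple of $p$ and vanishes by Definition \ref{nondeg}(i).

By the inverse function theorem, $\Sigma$ has a $C^2$ parametrization near $p$ of the form
\[
 z(x)=\lambda(x)\,(1,x,\phi(x)),\qquad z(0)=p,
\]
where $\lambda=z_0>0$ and $\phi=z_n/z_0$. Since $N$ is orthogonal to $p$ and $T_p\Sigma$, the function $z_n(x)$ and its gradient vanish at $0$. Hence $\nabla^2\phi(0)=\nabla^2z_n(0)/|p|$. This matrix is positive definite, by Definition \ref{nondeg}(ii) for the curves $r\mapsto z(r\xi)$, $\xi\in S^{d-1}$. By continuity of $\nabla^2\phi$, any sufficiently small ball $D$ will do.
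\end{proof}

\section{Sublevel sets of a convex patch}\label{s:sub}

\begin{proof}[Proof of Lemma \ref{slab}]
We may assume that $\delta\le1/2$ and $S_v(\delta)\ne\emptyset$. Write $v=(a,b,c)\in\R\times\R^d\times\R$, with $c\ge0$ after replacing $v$ by $-v$ if necessary. Set
\[
 h(x):=v\cdot\Gamma(x)=a+b\cdot x+c\,\phi(x).
\]
Let $x_0$ minimize $h$ over $D$, and put $w:=\nabla h(x_0)$.

Since $b=w-c\nabla\phi(x_0)$, we have $|b|\lesssim|w|+c$. Since $|h|\le1/2$ at some point of $D$, we also have $|a|-1/2\lesssim|b|+c$. As $|a|+|b|+c\ge|v|=1$, it follows that
\begin{equation}\label{size}
 |w|+c\gtrsim1.
\end{equation}

We claim that
\begin{equation}\label{radial}
 \nabla h(x)\cdot(x-x_0)\ge\Big(\kappa c+\frac{|w|}{2\rho}\Big)|x-x_0|^2,\qquad x\in D.
\end{equation}
The bound $\nabla^2h\ge\kappa c\,\mathrm{Id}$ gives $(\nabla h(x)-w)\cdot(x-x_0)\ge\kappa c|x-x_0|^2$, which is the claim if $w=0$. If $w\ne0$, then the minimum lies on $\partial D$ and $w$ points along the inner normal, that is, $x_0=-\rho w/|w|$. For $x\in D$ we then have
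\[
 |x-x_0|^2=|x|^2-\rho^2-2x_0\cdot(x-x_0)\le\frac{2\rho}{|w|}\,w\cdot(x-x_0),
\]
which supplies the other term in \eqref{radial}.

For $\xi\in S^{d-1}$, consider $g_\xi(r):=h(x_0+r\xi)$ on the interval $\{r\ge0:x_0+r\xi\in D\}\subset[0,2\rho]$. By \eqref{size}, \eqref{radial} and $d\ge2$,
\begin{equation}\label{jac}
 g_\xi'(r)\gtrsim r\gtrsim r^{d-1}.
\end{equation}
In particular $g_\xi$ is increasing. Polar coordinates about $x_0$ and the substitution $u=g_\xi(r)$ now give
\[
 \calL^d(S_v(\delta))=\int_{S^{d-1}}\int_{\{|g_\xi|\le\delta\}}r^{d-1}\,dr\,d\xi
 \lesssim\int_{S^{d-1}}\int_{\{|g_\xi|\le\delta\}}g_\xi'(r)\,dr\,d\xi\lesssim\delta.\qedhere
\]
\end{proof}

\begin{cor}\label{integral}
Let $\Gamma$ be a convex patch with $d\ge2$, and let $0<s<t$. Suppose that $\nu$ is a measure on $D$ with $\nu(B(x,r))\le Ar^{d-1+t}$ for all $x$ and $r>0$. Then
\[
 \int|v\cdot\Gamma(x)|^{-s}\,d\nu(x)\lesssim|v|^{-s},\qquad v\in\R^{d+2}.
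\]
\end{cor}

\begin{proof}
By homogeneity we may take $|v|=1$. Let $L$ be a Lipschitz constant of $\Gamma$, and let $0<\delta\le1$. For $x\in S_v(\delta)$, the set $D\cap B(x,\delta)$ has volume $\gtrsim\delta^d$ and is contained in $S':=S_v((1+L)\delta)$. By Fubini's theorem and Lemma \ref{slab},
\[
 \delta^d\,\nu(S_v(\delta))\lesssim\int\calL^d(S'\cap B(x,\delta))\,d\nu(x)
 =\int_{S'}\nu(B(y,\delta))\,dy\lesssim\delta\cdot\delta^{d-1+t}.
\]
Thus $\nu(S_v(\delta))\lesssim\min\{\delta^t,1\}$ for all $\delta>0$. Since $0<s<t$,
\[
 \int|v\cdot\Gamma(x)|^{-s}\,d\nu(x)=s\int_0^\infty\nu(S_v(\delta))\,\delta^{-s-1}\,d\delta\lesssim1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We first check that Theorem \ref{main} is contained in Theorem \ref{main2}.

\begin{proof}[Proof of Theorem \ref{main}]
For $p\in\Sigma\subset S^n$ we have $p\perp T_p\Sigma$, so Definition \ref{nondeg}(i) holds. Let $N$ be a unit normal to $\Sigma$ in $S^n$ at $p$. Then $\ddot\gamma(0)\cdot N$ is the second fundamental form evaluated at $\dot\gamma(0)$. Call its eigenvalues $k_1,\dots,k_d$. By the Gauss equation, the plane spanned by the $i$th and $j$th principal directions has sectional curvature $1+k_ik_j$. So $k_ik_j>0$ whenever $i\ne j$. As $d\ge2$, all the $k_i$ are positive after possibly replacing $N$ by $-N$. Hence $\Sigma$ is non-degenerate, and Theorem \ref{main2} applies.
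\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $0<s<\min\{\dim Z,1\}$. Countably many of the neighbourhoods in Lemma \ref{chart} cover $\Sigma$. On each of them, $Z\cdot\lambda(x)\Gamma(x)$ and $Z\cdot\Gamma(x)$ have the same dimension. Since Lipschitz maps do not increase dimension, \eqref{bound} follows once we show, for a convex patch $\Gamma$, that
\begin{equation}\label{goal}
 \dim\{x\in D:\dim(Z\cdot\Gamma(x))<s\}\le d-1+s.
\end{equation}

By Lemma \ref{frostman}(a), there is a measure $\mu$ on $Z$ with $I_s(\mu)<\infty$. Its image under $y\mapsto y\cdot\Gamma(x)$ is a measure on $Z\cdot\Gamma(x)$, with $s$-energy
\[
 J(x):=\iint|(y-y')\cdot\Gamma(x)|^{-s}\,d\mu(y)\,d\mu(y').
\]
The function $J$ is lower semicontinuous by Fatou's lemma, so $X:=\{x\in D:J(x)=\infty\}$ is a Borel set. By Lemma \ref{frostman}(b), $X$ contains the set in \eqref{goal}.

Suppose that $\dim X>d-1+s$, and choose $t>s$ with $d-1+t<\dim X$. Lemma \ref{frostman}(a) gives a measure $\nu$ on $X$ with $\nu(B(x,r))\le Ar^{d-1+t}$. By Tonelli's theorem and Corollary \ref{integral},
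\[
 \int J\,d\nu=\iint\Big(\int|(y-y')\cdot\Gamma(x)|^{-s}\,d\nu(x)\Big)\,d\mu(y)\,d\mu(y')\lesssim I_s(\mu)<\infty.
\]
This is impossible, because $J=\infty$ on $X$. Hence \eqref{goal} and \eqref{bound} hold.

Finally, $\dim(Z\cdot z)\le\min\{\dim Z,1\}$ for every $z$. The directions for which this inequality is strict are covered by the sets $\calE_s(Z,\Sigma)$ with rational $0<s<\min\{\dim Z,1\}$. Each of these has dimension less than $n-1$ by \eqref{bound}, so their union is $\calH^{n-1}$-null.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{main2}, the assumption $n\ge3$ enters only through the inequality $r\gtrsim r^{d-1}$ in \eqref{jac}. Lemma \ref{slab} is false for $d=1$: with $\phi(x)=x^2$ and $v=(0,0,1)$, the set $S_v(\delta)$ has length $2\sqrt\delta$ for small $\delta$. The argument therefore does not reprove Theorem \ref{pyz}.
\end{remark}

\begin{thebibliography}{99}

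\bibitem{BP} C.~J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{Ch} C. Chen, \emph{Restricted families of projections and random subspaces}, arXiv:1706.03456.

\bibitem{Fal} K.~J. Falconer, \emph{Seventy years of fractal projections}, arXiv:2602.22002.

\bibitem{FO} K. F\"assler and T. Orponen, \emph{On restricted families of projections in $\R^3$}, Proc. London Math. Soc. (3) \textbf{109} (2014), 353--381.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, arXiv:2211.09508.

\bibitem{KOV} A. K\"aenm\"aki, T. Orponen and L. Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{KW} L. Kolasa and T. Wolff, \emph{On some variants of the Kakeya problem}, Pacific J. Math. \textbf{190} (1999), 111--154.

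\bibitem{Liu} J. Liu, \emph{Restricted projections to lines in $\R^{n+1}$}, arXiv:2312.04453. Numbering refers to the arXiv version.

\bibitem{Mar} J.~M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{Mat75} P. Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

\bibitem{Mat95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Ohm} K.~W. Ohm, \emph{Projection theorems and isometries of hyperbolic spaces}, arXiv:2305.12302.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.

\bibitem{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$}, arXiv:2207.02259.

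\bibitem{Za} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.

\end{thebibliography}

\end{document}
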